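# Combinatorial cuts in simplicial complexes: optimal inapproximability and the codimension threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxwell and Nayyeri showed that maximum flows in a $d$-dimensional simplicial complex are dual to fractional cuts, and that minimum *combinatorial* cuts are NP-hard to compute for $d\ge2$. We show that minimum combinatorial cuts are NP-hard to approximate within $n^{1-\varepsilon}$, where $n$ is the number of $d$-simplices. This holds for unit weights and complexes linearly embedded in $\mathbb R^{d+2}$. Both the exponent and the ambient dimension are optimal: an $n$-approximation always exists, and the unit-weight problems in $\mathbb R^{d+1}$ are solvable in polynomial time for every input cycle. More generally, we solve the weighted undirected problem in polynomial time whenever no subcomplex has torsion in $H_{d-1}$.

## 1. Introduction

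Let $K$ be a finite $d$-dimensional simplicial complex. Let $E$ be its set of $d$-simplices, each with an orientation and a rational weight $c_\sigma\ge0$, and put $n=|E|$. Let $\gamma\neq0$ be a rational $(d-1)$-boundary. Coefficients are real unless stated otherwise.

A *filling* is a $d$-chain $f$ with $\partial f=\gamma$. A set $C\subseteq E$ is a *cut* if it meets the support of every filling. It is a *directed cut* if it meets the support of every nonnegative filling. These are the combinatorial $\gamma$-cuts of [MN]. Write $\mathrm{cut}$ and $\mathrm{dcut}$ for the minimum weights, and put
$$\mathrm{flow}=\max\{k:\ \partial f=k\gamma,\ 0\le f\le c\}.$$

### Previous results

Maxwell and Nayyeri [MN] proved that $\mathrm{flow}$ equals the minimum cost of a fractional cut. For combinatorial cuts they obtained three results.

1. Computing $\mathrm{cut}$ or $\mathrm{dcut}$ is NP-hard for $d\ge2$. The reduction is from Hitting Set, so it can give at most logarithmic inapproximability.
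2. If $\partial$ is totally unimodular, which by [DHK] means that $K$ is relatively torsion-free, then the linear program yields a minimum directed cut.
3. If $K\subset\mathbb R^{d+1}$, and two fillings of $\gamma$ partition the boundary of one component of the complement, then a minimum directed cut can be found in polynomial time.

Result 2 also implicitly restricts $\gamma$, since its proof needs the augmented matrix $[\partial\mid\gamma]$ to be totally unimodular. For example, take a path with edges $e_1,e_2$ of weights $1,2$, and let $\gamma=\partial(e_1+3e_2)$. The linear program selects $e_2$, whereas the minimum cut is $\{e_1\}$.

Bauer, Rathod and Zehavi [BRZ] studied the undirected problem over $\mathbb F_2$ under the name Boundary Nontrivialization. They proved W[1]-hardness and gave an $O(\log n)$-approximation whose running time is fixed-parameter tractable in the Betti number $\beta_d$. They also studied the related problem of hitting a nonzero homology class, as did Roos Hoefgeest and Slot [RS]. I know of no earlier superlogarithmic inapproximability result for combinatorial $\gamma$-cuts.

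### New results

**Theorem 1 (optimal inapproximability).** Fix $d\ge2$ and $0<\varepsilon<1/2$. For unit weights, it is NP-hard to distinguish
$$\mathrm{cut},\ \mathrm{dcut}\le n^{\varepsilon}\qquad\text{from}\qquad \mathrm{cut},\ \mathrm{dcut}\ge n^{1-\varepsilon}.$$
This holds even when $K$ is given with a linear embedding in $\mathbb R^{d+2}$ having integer coordinates of magnitude $O(n)$, and $\gamma$ is the fundamental cycle of a sphere with $2^d$ facets. The statement about $\mathrm{cut}$ holds over every fixed coefficient field.

Conversely, over $\mathbb R$ both weighted problems have polynomial-time approximation algorithms with ratio $\beta_d(K)+1\le n$.

Thus, unless NP = coNP, no efficiently checkable notion of flow can always certify the minimum combinatorial cut to within $n^{1-\varepsilon}$.

Call $K$ *hereditarily torsion-free* if $H_{d-1}(K_0;\mathbb Z)$ is torsion-free for every subcomplex $K_0$.

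**Theorem 2 (no torsion, arbitrary $\gamma$).** If $K$ is hereditarily torsion-free, a minimum-weight cut can be found in polynomial time for every $\gamma$. This class contains all relatively torsion-free complexes and all $d$-complexes that embed in $\mathbb R^{d+1}$.

**Theorem 3 (directed cuts in codimension one).** Suppose $K$ embeds piecewise linearly in $\mathbb R^{d+1}$, and let $\gamma$ be arbitrary. For integer weights, a minimum directed cut can be found in time polynomial in the input size and $\sum_\sigma c_\sigma$. For weights written in binary, the problem is NP-hard and has a fully polynomial-time approximation scheme.

So both unit-weight problems pass from exact solvability in codimension one to essentially the worst possible approximability in codimension two. Proposition 5 also determines exactly when a max-flow min-cut theorem holds for combinatorial cuts under all orientations and weights.

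Theorem 1 uses a recent coding theorem of Hair and Sahai [HS], currently available as a preprint and stated in Section 3. None of our other results depends on it, including the reduction in Lemmas 6 and 7. Theorem 2 uses Seymour's decomposition theorem.

## 2. Cuts as vectors

Let $W=\operatorname{im}\delta=(\ker\partial)^\perp\subseteq\mathbb R^E$, where $\delta=\partial^T$. Fix a rational filling $\Gamma$ and put $\ell(x)=\langle x,\Gamma\rangle$. Since $\ell(\delta p)=p(\gamma)$, the restriction of $\ell$ to $W$ does not depend on $\Gamma$.

A nonzero vector of a subspace is *elementary* if its support is inclusion-minimal. A sum $x=\sum_i x_i$ is *conformal* if no cancellation occurs in any coordinate. Every vector of a subspace is a conformal sum of elementary vectors, and for rational data such a sum can be computed in polynomial time. Write $x^+$ for the positive part of $x$.

**Lemma 4.** A set $C$ is a cut if and only if $C\supseteq\operatorname{supp}x$ for some $x\in W$ with $\ell(x)\ne0$. It is a directed cut if and only if $C\supseteq\operatorname{supp}x^+$ for some $x\in W$ with $\ell(x)>0$. In both cases $x$ can be chosen elementary.

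*Proof.* The cycle $\gamma$ lies outside the span of $\{\partial\sigma:\sigma\notin C\}$ exactly when some cochain $p$ vanishes on these vectors but not on $\gamma$. By Farkas' lemma, $\gamma$ lies outside their cone exactly when some $p$ is nonpositive on them and positive on $\gamma$. Take $x=\delta p$. In a conformal decomposition of $x$, some elementary summand has the same properties. ∎

**The approximation algorithm in Theorem 1.** Sort $E$ by increasing weight and find the shortest prefix that is a cut (respectively, a directed cut). Each test is a linear program. If this prefix is nonempty, an optimal cut is not contained in the preceding prefix. Hence every weight in the chosen prefix is at most the optimum.

Prune the prefix to an inclusion-minimal cut. By Lemma 4, the result lies in the support of an elementary vector. It therefore has at most $n-\dim W+1=\beta_d+1$ elements. Finally, $\beta_d+1\le n$ because $\gamma\ne0$. ∎

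**Proposition 5.** Let $\alpha$ and $\omega$ be the least and greatest absolute values of a nonzero entry among the elementary vectors $x\in W$ with $\ell(x)=1$. For all orientations and weights,
$$\alpha\cdot\mathrm{dcut}\le\mathrm{flow}\le\omega\cdot\mathrm{dcut},$$
and both constants are best possible for every pair $(K,\gamma)$. In particular, $\mathrm{flow}=\mathrm{dcut}$ for all orientations and weights if and only if $\alpha=\omega=1$.

*Proof.* The duality theorem of [MN], with signs reversed, says that
$$\mathrm{flow}=\min\{\langle c,x^+\rangle:x\in W,\ \ell(x)=1\}.$$
By conformal decomposition, an elementary vector attains this minimum. Comparison with Lemma 4 gives both inequalities.

For sharpness, take any elementary $x$ with $\ell(x)=1$ and any $\sigma\in\operatorname{supp}x$. The set $\operatorname{supp}x\setminus\{\sigma\}$ is not a cut, so some filling $f$ avoids it. Then $x_\sigma f_\sigma=1$. Orient the simplices so that $f\ge0$. Assign weight $1$ to $\sigma$, weight $0$ to the rest of $\operatorname{supp}x$, and a sufficiently large weight to all other simplices.

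Now $\mathrm{dcut}=1$. The chain $f/f_\sigma$ is a feasible flow of value $x_\sigma=\langle c,x^+\rangle$, so $\mathrm{flow}=x_\sigma$. ∎

## 3. Hardness in codimension two

The minimum distance of a linear code is the least support size of a nonzero codeword, and is $\infty$ for the zero code.

**Theorem (Hair and Sahai [HS, Theorem 1.6]).** Fix $0<\eta<1$ and a field $\mathbb F$. Given an integer matrix $H$ with $N$ columns and a positive integer $R$, it is NP-hard under deterministic polynomial-time many-one reductions to distinguish whether the minimum distance of $\ker_{\mathbb F}H$ is at most $R$ or greater than $N^{1-\eta}R$.

This gap is measured against the block length $N$. A complex must also spend simplices on every bit of $H$, and with unit weights it must replicate constraints to protect them from deletion. A direct translation therefore loses the exponent. We first make this overhead negligible, and then embed the result with only a constant-factor increase in size.

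### 3.1 Short equations with negligible overhead

A *short system* over $\mathbb F$ is a list of equations
$$\sum_{v\in T_j}y_v=0,\qquad 1\le|T_j|\le3,\qquad j=1,\dots,m,$$
with a distinguished variable $y_0$. Equations may be repeated. Its *value*, $\mathrm{val}$, is the least number of equations violated by an assignment with $y_0\ne0$.

Any homogeneous integer system of bit length $L$ can be *compiled* into $O(L)$ short equations with auxiliary variables. Indeed, $a+b=0$ computes a negation, two negations make a copy, and $a+b+s=0$ followed by a negation computes a sum. Evaluate each linear form by doubling and adding, and equate the result to zero. Over every field, an assignment solves the original system exactly when it extends to a solution of the compiled one.

To *impose a constraint with multiplicity $M$*, compile it with fresh auxiliary variables and repeat each resulting equation $M$ times. If the constraint fails, at least $M$ equations fail. If it holds, the auxiliary variables can be chosen so that none fails.

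The next lemma adapts the recursive composition of Arora, Babai, Stern and Sweedyk [ABSS]. The point is that the overhead $L$ is not raised to the power $t$.

**Lemma 6.** Let $H$ be an integer matrix with $N\ge2$ columns and bit length $L\ge N$. Let $D$ be the smaller of $N$ and the minimum distance of $\ker_{\mathbb F}H$. For $t\ge1$, one can construct in time polynomial in $L$ and $N^t$ a short system with $m$ equations such that
$$N^t\le m=O(tL^2N^t),\qquad \mathrm{val}\ge D^t.$$
If $\ker_{\mathbb F}H\ne0$, then $\mathrm{val}=D^t$.

*Proof.* Introduce a variable $y_{i,u}$ for each $i\in[N]$ and each word $u$ over $[N]$ of length at most $t$. These variables form $N$ complete $N$-ary trees. Impose the following.

* The constraint $y_0=\sum_i y_{i,\emptyset}$, with multiplicity $N^t$.
* At each node $(i,u)$ with $|u|<t$, the constraint
$$H(y_{i,u1},\dots,y_{i,uN})^T=0\quad\text{and}\quad y_{i,ui}=y_{i,u},$$
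with multiplicity $N^{t-|u|}$.
* At each leaf $(i,u)$, the single equation $y_{i,u}=0$.

Each level of each tree contributes $O(LN^t)$ equations. This gives the size bound.

Suppose $y_{i,u}\ne0$ and $|u|=t-h$. We claim that at least $D^h$ equations belonging to this node and its descendants fail. This is clear for $h=0$. For $h>0$, failure of the node's constraint costs at least $N^h\ge D^h$. If the constraint holds, the children form a nonzero codeword. At least $D$ of them are then nonzero, and induction proves the claim.

If $y_0\ne0$, either the first constraint fails or some root is nonzero. Hence $\mathrm{val}\ge D^t$.

Conversely, let $w$ be a codeword of weight $D$, scaled so that $w_i=1$ for some $i$. Set $y_0=1$ and $y_{i,u}=\prod_k w_{u_k}$, and set the variables in all other trees to zero. With suitable auxiliary values, the only violated equations are $D^t$ leaf equations. ∎

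### 3.2 A linear-size realization in $\mathbb R^{d+2}$

Encoding equations by punctured spheres is a known device [CF, MN, DKPZ]. We obtain an embedding by putting each sphere in its own half-hyperplane of $\mathbb R^4$.

**Lemma 7.** Fix $d\ge2$. From a short system with $m$ equations and $\mathrm{val}\ge1$, one can construct in polynomial time a unit-weight instance $(K,\gamma)$ of the geometric form in Theorem 1, with $m\le n\le 76\cdot2^{d-2}m$ and $\mathrm{cut}=2\,\mathrm{val}$. Over $\mathbb R$, also $\mathrm{dcut}=\mathrm{val}$.

*Proof.* First let $d=2$. Discard unused variables and number the others $0,\dots,r$, where $r<3m$. The variable $y_0$ is used because $\mathrm{val}\ge1$. In $\mathbb R^3$, take the disjoint squares
$$Q_v=[2v,2v+1]\times[0,1]\times\{0\}.$$
Let $q_v$ be the counterclockwise boundary cycle of $Q_v$, and put $\gamma=q_0$.

*One equation.* For a set $T$ with least element $a$ and greatest element $b$, consider the comb-shaped polygon
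$$P_T=\big([2a,2b+1]\times[1,2]\big)\ \cup\ \bigcup_{v\in T}\big([2v,2v+1]\times[0,1]\big).$$
It is simple and has $4|T|$ corners. The boundary of the prism
$$\{(\xi_1,\xi_2,\xi_3):(\xi_1,\xi_3)\in P_T,\ 0\le\xi_2\le1\}$$
is a sphere whose bottom faces are the squares $Q_v$ with $v\in T$. Remove the relative interiors of these faces. The resulting surface $S_T$ is connected and orientable. It lies in $\xi_3\ge0$ and meets $\xi_3=0$ exactly in its boundary.

Triangulate its faces by diagonals. This takes
$$2(4|T|-2)+6|T|\le38$$
triangles. All the removed faces have the same outward normal, so one coherent orientation gives $\partial S_T=\sum_{v\in T}q_v$.

*The embedding.* Define
$$\varphi_k(\xi_1,\xi_2,\xi_3)=(\xi_1,\xi_2,\xi_3,k\xi_3).$$
For equation $j$, let $S_j^+=\varphi_{2j-1}(S_{T_j})$ with the orientation above. Let $S_j^-=\varphi_{2j}(S_{T_j})$ with the opposite orientation.

Images of different maps $\varphi_k$ meet only where $\xi_3=0$. There the surfaces meet in common square boundaries, which are not subdivided. Their union $K$ is therefore a geometric simplicial complex in $\mathbb R^4$. It has at most $76m$ triangles and integer coordinates of magnitude $O(m)$.

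*Fillings.* An interior edge of one surface lies in exactly two triangles of $K$, and has coefficient zero in $\gamma$. A filling is thus constant on each surface. Call these constants $\lambda_j^\pm$. Since the $q_v$ are linearly independent, the filling condition is
$$\sum_j(\lambda_j^+-\lambda_j^-)\mathbf 1_{T_j}=\mathbf 1_{\{0\}}.\tag{1}$$
Deleting any triangle of a surface forces its constant to be zero.

By linear duality, (1) becomes unsolvable exactly when there is an assignment $y$ with $y_0\ne0$ such that both surfaces of every violated equation are hit. Hence $\mathrm{cut}=2\,\mathrm{val}$. In particular, $\gamma$ bounds in $K$.

By Farkas' lemma, (1) has no remaining nonnegative solution exactly when there is a real assignment $y$ with $y_0>0$ such that $S_j^\pm$ is hit whenever $\pm\sum_{v\in T_j}y_v>0$. This requires one triangle per violated equation. Hence $\mathrm{dcut}=\mathrm{val}$.

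*Higher dimensions.* Place $K$ in a coordinate hyperplane and suspend it from the points $a=(0,\dots,0,1)$ and $b=-a$. Orient the new top simplices as $a*\sigma$ and $-(b*\sigma)$, and put $\gamma'=b*\gamma-a*\gamma$. For $d$-chains $f,g$ of $K$,
$$\partial(a*f-b*g)=f-g-a*\partial f+b*\partial g.$$
This equals $\gamma'$ exactly when $f=g$ and $\partial f=\gamma$. Each old simplex is thus replaced by two simplices carrying the same coefficient in every filling, and both cut values are unchanged.

Suspension doubles $n$ and the number of facets of $\gamma$. It raises both the dimension and the ambient dimension by one. Apply it $d-2$ times. ∎

### 3.3 Proof of hardness in Theorem 1

Put $\eta=\varepsilon/2$ and take a Hair–Sahai instance $(H,R)$. If $R\ge N^\eta$, the instance is a NO instance exactly when the code is zero, which a rank computation detects. In that situation, replace it by an equivalent instance with $N=2$ and $R=1$, using the zero matrix or the identity. We may therefore assume $N\ge2$ and $R<N^\eta$.

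In the YES case the code is nonzero and $D\le N^\eta$. In the NO case $D\ge N^{1-\eta}$.

Let $b$ be a large constant depending on $d$ and $\eta$. Choose the least $t$ with $M:=N^t\ge L^b$. Then $M\le L^{b+1}$, so the constructions of Lemmas 6 and 7 take polynomial time. They give
$$M\le n\le O_d\big(M^{1+2/b}\log M\big).$$
Since $M\ge2^b$, choosing $b$ large enough ensures $n\le M^{1+\eta}$ and $2\le M^\eta$.

In the YES case, both cut values are at most $2M^\eta\le n^{2\eta}=n^\varepsilon$. In the NO case, both are at least
$$M^{1-\eta}\ge n^{(1-\eta)/(1+\eta)}\ge n^{1-\varepsilon}.\qquad∎$$

## 4. Exact cuts without torsion

### 4.1 Regular spaces

A subspace of $\mathbb R^E$ is *regular* if every elementary vector is a multiple of a $\{0,\pm1\}$-vector. Call its elementary $\{0,\pm1\}$-vectors *circuits*. We use these classical facts [Tu; Sch, Chapter 19].

* Orthogonal complements of regular spaces are regular.
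* Regular spaces are exactly the kernels of totally unimodular matrices. Gaussian elimination produces such a matrix. Imposing integer values or bounds on coordinates gives an integral polyhedron.
* Every integer vector of a regular space is a conformal sum of circuits.

**Lemma 8.** If $K$ is hereditarily torsion-free, then $W$ is regular. The hypothesis holds if $\partial$ is totally unimodular or if $K$ embeds in $\mathbb R^{d+1}$.

*Proof.* It suffices to show that $\ker\partial$ is regular. Suppose an elementary integer cycle $z$ has entries with greatest common divisor $1$ and some $|z_\sigma|\ge2$. Let $K_0$ consist of the $(d-1)$-skeleton and the simplices of $\operatorname{supp}z\setminus\{\sigma\}$. Then $z_\sigma\partial\sigma$ bounds integrally in $K_0$.

If $\partial\sigma=\partial g$ for an integer chain $g$ in $K_0$, minimality of the support gives $\sigma-g=z/z_\sigma$. This is impossible, since the right side is not integral. So $H_{d-1}(K_0;\mathbb Z)$ has torsion, a contradiction.

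If $\partial$ is totally unimodular, an integer cycle that bounds rationally in a subcomplex also bounds integrally there, so there is no torsion. If $K_0\subset\mathbb R^{d+1}$, Alexander duality shows that $H^d(K_0;\mathbb Z)\cong\widetilde H_0(S^{d+1}\setminus K_0;\mathbb Z)$ is free. By universal coefficients, $H_{d-1}(K_0;\mathbb Z)$ is torsion-free. ∎

By Lemmas 4 and 8, Theorem 2 follows from the next statement.

**Theorem 9.** Given a regular space $W\subseteq\mathbb R^E$, nonnegative rational weights, and a rational linear functional $\ell$, one can find in polynomial time a minimum-weight circuit $x$ with $\ell(x)\ne0$, or report that none exists.

Seymour's decomposition was used for minimum cycle bases by Golynski and Horton [GH], and for parity constraints by Artmann, Weismantel and Zenklusen [AWZ]. We follow the latter's strategy of replacing one side of a separation by a few representatives. Although $\ell$ can take exponentially many values, two representatives per interface coordinate will suffice.

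**Decomposition theorem** (Seymour [Se]; see [Sch, §19.4 and Chapter 20] for the signed, algorithmic form). Given a regular space $W\subseteq\mathbb R^E$ with $|E|>10$, one can find in polynomial time one of the following.

**(a)** A directed graph with arc set $E$ whose space of circulations, or whose space of potential differences, is $W$.

**(b)** A partition $E=X\sqcup Y$, a set $Z$ of $k\in\{0,1,3\}$ new coordinates with $k<|X|\le|Y|$, and regular spaces $W_1\subseteq\mathbb R^{X\cup Z}$ and $W_2\subseteq\mathbb R^{Y\cup Z}$ such that
$$W=\{(x,y):(x,z)\in W_1\text{ and }(y,z)\in W_2\text{ for some }z\}.\tag{2}$$
The vectors of either $W_i$ supported in $Z$ form the space $U$, where $U=\mathbb R\mathbf 1_Z$ if $k=3$ and $U=0$ otherwise.

This is the usual theorem on 1-, 2- and 3-sums of totally unimodular matrices, with each matrix $T$ replaced by the space $\{(\xi,T\xi)\}$ and the signs on $Z$ normalized.

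**Lemma 10.** In case (b):

1. If $(x,y)\in W$ is integral, then $z$ in (2) can be chosen integral.
2. If $(x,z)$ is a circuit of $W_1$, then modulo $U$ the vector $z$ is $0$ or $\pm\mathbf 1_a$ for some $a\in Z$.

*Proof.* Take $z$ as in (2). By regularity, there is an integral $z'$ with $(x,z')\in W_1$. Then $z'-z\in U$, so $(y,z')\in W_2$. This proves part 1.

For part 2, we may assume $k=3$ and $x\ne0$. Since $\mathbf 1_Z\in W_1$, minimality forces $z$ to have a zero entry. If $z$ has two equal nonzero entries, subtract the appropriate multiple of $\mathbf 1_Z$.

It remains to exclude $z=(1,-1,0)$, up to permutation. The vectors of $W_1$ supported in $\operatorname{supp}x\cup Z$ are spanned by $(x,z)$ and $\mathbf 1_Z$: subtracting a multiple of $\mathbf 1_Z$ clears the third coordinate and leaves a multiple of the circuit. Those that also vanish on the second coordinate of $Z$ are therefore the multiples of $(x,(2,0,1))$. So this vector is elementary, contradicting regularity. ∎

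### 4.2 Proof of Theorem 9

We solve a slightly more general problem. Each coordinate $e\in E$ has a list of at most two *options*. Each option $o$ has a cost $c_o\ge0$ and a rational label $\ell_o$. For an integer combination $s$ of options, define
$$\pi(s)_e=\sum_{o\text{ at }e}s_o,\qquad c(s)=\sum_o c_o|s_o|,\qquad \ell(s)=\sum_o\ell_os_o.$$
A *solution* is an $s$ with $\pi(s)\in W$ and $\ell(s)\ne0$. We seek a cheapest solution. Theorem 9 is the case of one option per coordinate.

The *expanded space* $\pi^{-1}(W)$ is regular, since it arises by deleting and duplicating columns of a totally unimodular matrix with kernel $W$. Conformal decomposition turns any solution, in polynomial time, into a circuit of this space that is a solution of no greater cost. Every call below returns such a circuit, if a solution exists.

If $|E|\le12$, enumerate all $\{0,\pm1\}$-combinations. Otherwise apply the decomposition theorem to $W$.

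**Circulations.** The expanded space is the circulation space of a graph obtained by deleting and duplicating arcs. For each vertex, compute a shortest-path tree of its component, rooted at that vertex and ignoring directions. Return the cheapest fundamental cycle with nonzero label among all these trees.

Correctness follows Horton's argument [Ho]. Let $C$ be an optimal cycle and consider a root $v$ on $C$. The cycle $C$ is a signed sum of the fundamental cycles of its non-tree edges. One of these, belonging to an edge $ab$, has nonzero label. Its cost is at most
$$\operatorname{dist}(v,a)+c_{ab}+\operatorname{dist}(b,v)\le c(C).$$

**Potential differences.** The expanded space is again of this type: contract arcs with no option and subdivide arcs with two. Its circuits have the form $\delta\mathbf 1_S$ for vertex sets $S$. Compute a Gomory–Hu cut tree of the underlying weighted graph and return its cheapest fundamental cut with nonzero label.

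Correctness follows Padberg and Rao's argument [PR]. Let $S$ be optimal, and let $S_g$ denote one side of a tree edge $g$. Up to a constant, $\mathbf 1_S$ is a signed sum of the $\mathbf 1_{S_g}$ over the tree edges whose ends $S$ separates. One such $\delta\mathbf 1_{S_g}$ has nonzero label. It is a minimum cut between the ends of $g$, so it costs no more than $\delta\mathbf 1_S$.

**Sums.** An integer combination $p$ of options on $X$ is a *null piece* if $(\pi(p),0)\in W_1$. For $a\in Z$, it is an *$a$-piece* if $(\pi(p),\mathbf 1_a)\in W_1$. In the recursive calls below, coordinates in $X$ and $Y$ keep their options.

1. Recurse on $W_1$ with no options on $Z$. This finds a cheapest null piece with nonzero label, which is also a solution of the original instance. Let its cost be $\mu$, with $\mu=\infty$ if none exists.

2. For each $a\in Z$, find a cheapest $a$-piece $p_a$ by a totally unimodular linear program. By conformal decomposition, take its entries in $\{0,\pm1\}$. If no $a$-piece exists, skip $a$.

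   Otherwise recurse on $W_1$, giving $a$ one option of cost $0$ and label $-\ell(p_a)$, and giving the rest of $Z$ no options. If the returned circuit uses this option, normalize its coefficient to $+1$ and call the $X$-part $p'_a$. Then $p'_a$ is a cheapest $a$-piece whose label differs from $\ell(p_a)$.

   In all other cases leave $p'_a$ undefined. The call then returned a null piece or nothing, so every $a$-piece whose label differs from $\ell(p_a)$ costs at least $\mu$.

3. Recurse on $W_2$, giving each $a\in Z$ the options $p_a,p'_a$ that are defined, with their costs and labels. Substitute the pieces for these options in the answer. By (2), this gives a solution of the original instance with the same label and no greater cost.

Return the cheaper of the answers from steps 1 and 3.

**Correctness of the sum step.** Let $s=(s_X,s_Y)$ be a solution with $c(s)<\mu$. It suffices to show that step 3 has a solution of cost at most $c(s)$.

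Choose an integral $z$ for $\pi(s)$ by Lemma 10(1). Expand $W_1$ on $X$, and decompose $(s_X,z)$ conformally into circuits of this space. The proof of Lemma 10(2) applies to this space, since it is regular and its vectors supported in $Z$ still form $U$. Thus $s_X$ is a conformal sum of null pieces and signed $a$-pieces, and the corresponding vectors $\pm\mathbf 1_a$ sum to $z$ modulo $U$.

The costs of these pieces sum to $c(s_X)$, so each costs less than $\mu$. The null pieces therefore have label zero. Discard them.

Replace the remaining pieces one at a time, keeping their signs. Maintain the condition that the total label, including $\ell(s_Y)$, is nonzero.

* If an $a$-piece has label $\ell(p_a)$, replace it by $p_a$.
* Otherwise $p'_a$ is defined, because the piece costs less than $\mu$. Both $p_a$ and $p'_a$ cost no more than the piece. Their labels differ, so at least one of the two replacements keeps the total label nonzero.

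The resulting options, together with $s_Y$, have net vector in $W_2$, since $U\subseteq W_2$. They form the required solution.

**Running time.** Put $m=|E|>12$ and $h=|X|-k\ge1$. A sum step makes at most four calls on $h+2k$ coordinates and one call on $m-h$ coordinates. Here $h+2k\le\min(7h,3m/4)$. By induction the total number of calls is at most $m^{16}$, because
$$1+4(h+2k)^{16}\le1+28h(3m/4)^{15}\le hm^{15}\le m^{16}-(m-h)^{16}.$$
The recursion depth is at most $m$. Each new cost or label is a signed sum of at most $2m$ existing ones, so all bit lengths stay polynomial. This proves Theorem 9, and hence Theorem 2. ∎

Unless P = NP, Theorem 2 does not extend to directed cuts, even with unit weights. Orient a balanced bipartite graph from one side to the other, and let $\gamma$ be $-1$ on the first side and $+1$ on the second. Directed cuts are then the edge sets meeting every perfect matching. Finding a smallest such set is NP-hard [LMMP].

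## 5. Proof of Theorem 3

Let $G$ be the dual directed graph of $K\subset\mathbb R^{d+1}$. Its vertices are the components of the complement. Each $d$-simplex gives an arc crossing it in the direction determined by its orientation.

By Alexander duality, the boundaries of the components span $\ker\partial$; see [MN, Section 5]. Hence $W$ is the circulation space of $G$. If the embedding is not supplied, a graph with this circulation space can be found by network-matrix recognition [Sch, §20.1].

**Exact algorithm.** Replace each arc $\sigma$ by a forward arc of cost $c_\sigma$ and gain $\Gamma_\sigma$, and a reverse arc of cost $0$ and gain $-\Gamma_\sigma$. We claim that $\mathrm{dcut}$ is the least cost of a closed walk with positive gain and at most $n$ arcs.

Such a walk defines a vector $x\in W$ with $\ell(x)>0$. Its forward arcs contain $\operatorname{supp}x^+$, so they form a directed cut of weight at most the cost of the walk. Conversely, an elementary $x$ with $\ell(x)>0$ is a positive multiple of a signed simple cycle of $G$. Traversing that cycle has positive gain and costs the weight of $\operatorname{supp}x^+$. Lemma 4 now proves the claim.

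For vertices $u,v$, an integer $j\le n$, and an integer $b\le\sum_\sigma c_\sigma$, compute the maximum gain of a walk from $u$ to $v$ with $j$ arcs and cost $b$. Dynamic programming on the last arc does this in the stated time. The entries with $u=v$ give an optimal cut.

**Approximation scheme.** Compute a value $A$ with $\mathrm{dcut}\le A\le n\cdot\mathrm{dcut}$ by Section 2. If $A=0$, that algorithm has found an optimal cut. Otherwise discard forward arcs of cost greater than $A$, and round the remaining costs up to multiples of $\theta=\varepsilon A/n^2$.

In units of $\theta$, the costs are integers at most $n^2/\varepsilon+1$, so the dynamic program runs in time polynomial in the input size and $1/\varepsilon$. Rounding adds at most $n\theta\le\varepsilon\cdot\mathrm{dcut}$ to an optimal walk.

**Hardness for binary weights.** Take a Subset Sum instance with positive integers $a_1,\dots,a_r$ and target $1\le B\le\sum_i a_i$. Use the planar graph $K_{2,r}$, with arcs from two vertices $s,t$ to vertices $u_1,\dots,u_r$. Put
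$$\gamma=\sum_i a_iu_i-(B-1)\,t-\Big(\sum_i a_i-B+1\Big)s.$$
Give $su_i$ weight $a_i$, and give each $tu_i$ weight $1+\sum_i a_i$.

Deleting $\{su_i:i\in I\}$ destroys all nonnegative fillings exactly when $t$ cannot supply these vertices, that is, when $\sum_{i\in I}a_i\ge B$. An optimal cut uses no arc leaving $t$. So $\mathrm{dcut}=B$ exactly when the Subset Sum instance is solvable.

The suspension from Lemma 7, with both new simplices inheriting the old weight, transfers this to $d$-complexes in $\mathbb R^{d+1}$ for every fixed $d$. ∎
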